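# Provable training of dynamically balanced excitatory-inhibitory networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations show that strongly coupled excitatory-inhibitory networks can be trained without losing dynamic balance. We give a learning rule for which this can be proved. The rule applies to dense rate networks of $N$ saturating units with arbitrarily strong synaptic disorder, and to any continuous finite-dimensional target dynamics confined to a ball. It stops after a number of updates that is bounded independently of $N$, preserves Dale's law, and leaves the mean connectivity exactly unchanged. Once cued, the trained network follows the target vector field and stays balanced for all time. For logistic units and polynomial targets, its error is $O(N^{-\beta})$ for every $\beta<1/2$. At fixed accuracy, it tolerates a relative mistuning of its synapses that does not shrink with $N$. The error bound extends to Poisson spiking networks.

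## Introduction

In a dynamically balanced network, synapses have strength of order $1/\sqrt N$. Each neuron receives excitation and inhibition of order $\sqrt N$, and feedback cancels them without fine-tuning [1]. Ingrosso and Abbott [2] observed that training tends to replace this feedback by a tuned, or parametric, cancellation. They avoided this in simulations by combining sign-constrained coordinate descent with a penalty on departures from the initial weights. Later methods constrain the summed weights onto each neuron [3], add weak plastic synapses to a strong fixed network [4], or use teacher inputs that suppress chaos more effectively [5].

These methods are supported by simulations and mean-field calculations. The rigorous results on balanced networks that we know of concern untrained networks [6, 7]. A guarantee for training faces three obstacles. Sign constraints may exclude a good fit. The balancing loop has gain of order $\sqrt N$, so ordinary perturbation bounds diverge. Finally, strong random connections can amplify a small fitting error once the teacher is removed.

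Here we overcome all three for one explicit algorithm. To our knowledge, this is the first proof that a disordered, strongly coupled network obeying Dale's law can be trained on a general task and then remain accurate and dynamically balanced.

## Results

### Dynamically Balanced Networks

The network has $n$ excitatory (E) and $n$ inhibitory (I) units, and $N=2n$. We write $|\cdot|$ for the Euclidean or operator norm, $|\cdot|_F$ for the Frobenius norm, and $\|x\|=|x|/\sqrt N$. The $N\times2$ matrix $P$ has the indicators of the two populations as its columns. The population rates are $r(x)=P^\top\phi(x)/n$.

With the time constant set to one, the dynamics are

$$
\dot x=-x+J\phi(x)+\sqrt n\,P\alpha+U\binom{v(t)}{0}+\sqrt n\,P\zeta(t)+\xi(t). \tag{1}
$$

Here $\alpha\in\mathbb R^2$ sets the tonic drive, $v$ is the task input, and $U$ is defined below. The terms $\zeta$ and $\xi$ are arbitrary measurable disturbances, which may depend on the state.

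The initial weights are $J^0=\bar J+G$, with $\bar J=PWP^\top/\sqrt n$. The $2\times2$ matrix $W$ plays the role of $J^{\rm eff}$ in [2]. We make three assumptions.

**Activation.** The function $\phi$ is Lipschitz and nondecreasing, with limits $0$ and $1$, and $\phi'(x)\le c_\phi e^{-|x|/c_\phi}$. For an integer $s\ge1$, the functions $\phi,\dots,\phi^{(s-1)}$ are Lipschitz. The half-tanh function qualifies with $s=1$, and the logistic function with every $s$.

**Mean connectivity.** The E column of $W$ is positive, the I column is negative, and $\det W>0$. The balance equation $Wr^*+\alpha=0$ has its solution in $(0,1)^2$.

**Disorder.** The rows $G_i$ are independent and sum to zero within each population, so $GP=0$. For some $g\ge2$ and all $w\in\mathbb R^N$,

$$
\mathbb E\,e^{G_iw}\le e^{g^2\|w\|^2/2}. \tag{2}
$$

The matrix $J^0$ obeys Dale's law, with $|J^0_{ij}|\ge w_0/\sqrt n$ for some $w_0>0$.

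For example, draw independent zero-mean entries bounded by $a_0/\sqrt n$, where $2a_0+w_0\le\min|W_{XY}|$, and center each row within each population. Scaling $W$, $\alpha$ and $G$ together makes the disorder as strong as desired. The untrained network is not assumed to be stable.

A **task** is a dynamical system with an output,

$$
\dot z=f(z)+v(t),\qquad F^{\rm out}=o(z),\qquad z\in\mathbb R^d,\quad |z|\le1. \tag{3}
$$

The functions $f$ and $o$ are continuous and $v$ is bounded. We require $z\cdot(f(z)+v(t))\le-\kappa<0$ whenever $|z|=1$. This class includes oscillators with any continuous waveform, input-driven multistable systems and, after an affine change of variables, the Lorenz system.

### Target-Based Learning in E/I Networks

As in [2, 8], we specify target currents for every unit. Let $D=d+1$, and add a scale coordinate to the task state:

$$
\mathcal K=\{q=q_0(z,1):\ |z|\le1,\ \tfrac12\le q_0\le\tfrac32\}.
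$$

On this convex set, define $F(q)=(z+f(z),1)$ and $H(q)=(F(q),o(z))$. The system $\dot q=-q+F(q)+(v,0)$ relaxes to $q_0=1$, where it coincides with (3).

Draw vectors $\theta_i\in\mathbb R^D$, independently of each other and of $G$, from the density

$$
\pi(\theta)\propto\exp\!\big[-(1+|\theta|^2)^{1/4}\big].
$$

For a unit $i$ in population $X$, row $i$ of $U$ is $\sigma_X\theta_i^\top$. We take $\sigma_I=\sigma$ and $\sigma_E=\gamma\sigma$, with $\gamma\ge1$ fixed in Methods. The target currents are

$$
x^*(q)=Uq+Pm(q),\qquad\text{where}\quad \mathbb E_\theta\,\phi\big(\sigma_X\theta\cdot q+m_X(q)\big)=r_X^*. \tag{4}
$$

The offsets $m(q)$ are not learned. During testing, the balancing feedback supplies them.

The presynaptic signal for learning is the rate minus its population mean:

$$
\psi(q)=\phi(x^*(q))-P\,r(x^*(q)).
$$

We write $J=\bar J+\Gamma+U\Lambda$, and stack $\Lambda$ above the readout weights $w^{\rm out}$ to form a matrix $A$. Initially $\Gamma=G$ and $A=0$.

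Fix an accuracy $\varepsilon\in(0,1]$ and a number $R\ge1$, and let $\varepsilon'=\varepsilon/R$. When a state $q$ is presented, the currents are clamped to $x^*(q)$ and the following updates are made:

$$
\begin{aligned}
A&\leftarrow A+(H-A\psi)\psi^\top/N &&\text{if } |H-A\psi|>\varepsilon,\\
\Gamma&\leftarrow\Gamma-(\Gamma\psi)\psi^\top/N &&\text{if } \|\Gamma\psi\|>\varepsilon'.
\end{aligned} \tag{5}
$$

The first is a delta rule that learns the task. The second is an anti-Hebbian rule that cancels the random recurrent input along the target states. Each change in $J_{ij}$ is a postsynaptic error multiplied by $\psi_j$. No weights are clipped or projected.

An *epoch* is any finite list of states in $\mathcal K$ such that every $q\in\mathcal K$ has a listed $q'$ with $|q-q'|\le\varepsilon'$ and $|H(q)-H(q')|\le\varepsilon$. Its length need not depend on $N$. Training stops after the first epoch without an update.

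The number $R$ measures the difficulty of the task. We call $R$ *admissible* for $\varepsilon$ if some vector-valued function $a(\theta)$ satisfies

$$
|a|\le R,\qquad \mathbb E\,a=0,\qquad \sup_{q\in\mathcal K}\Big|\mathbb E\big[a(\theta)\,\phi(\sigma_E\theta\cdot q+m_E(q))\big]-H(q)\Big|\le\varepsilon/8. \tag{6}
$$

The algorithm uses $R$ but does not need to know $a$.

### Training Dynamically Balanced Networks

Constants $C_0,c_0$ depend only on $\phi$, $d$, $r^*$ and $W/|W|$. Constants $C,c$ may also depend on the task and the other fixed parameters, including $g$, $\sigma$ and $s$. They never depend on $n$, $\varepsilon$, $R$ or time. Their values may change from line to line.

**Theorem 1.** *Fix $\sigma\ge C_0g^2\log^4g$. Let $R$ be admissible for $\varepsilon$, and suppose that $n\ge C$ and*

$$
\Theta:=R\,(R/\varepsilon)^{1+D/s}\le\sqrt n/\log^3n. \tag{7}
$$

*With probability at least $1-C/n$ over $G$ and the $\theta_i$, the following statements hold for every choice of epochs.*

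**(i) Training.** *At most $C(R/\varepsilon)^{2+D/s}$ updates are made. After each one,*

$$
JP=J^0P,\qquad \max_{ij}|J_{ij}-J^0_{ij}|\le C\,\Theta\,\frac{\log^2n}{n}\le\frac{w_0}{2\sqrt n}. \tag{8}
$$

*Thus Dale's law always holds, all synapses remain strong, and $W$ is unchanged.*

**(ii) Testing.** *Run (1) with the final weights. Suppose that $|z^0|<1$, $\|x(0)-x^*(z^0,1)\|\le\eta_0$ and $|\zeta(t)|,\|\xi(t)\|\le\eta$. Set*

$$
\mathcal E(t)=\varepsilon+R\eta+R\eta_0e^{-t/2}.
$$

*If $\mathcal E(0)\le c$, there is an absolutely continuous path $z(t)$ in the unit ball, starting at $z^0$, such that for almost all $t\ge0$*

$$
|\dot z-f(z)-v|+|w^{\rm out}\phi(x)-o(z)|+\|x-x^*(z,1)\|\le C\,\mathcal E(t). \tag{9}
$$

**(iii) Balance.** *Under the conditions of (ii), for all $t\ge0$,*

$$
\|x\|+\|(J-\bar J)\phi(x)\|\le C,\qquad \Big|\int_t^{t+1}\big(Wr(x)+\alpha+\zeta\big)\,dt'\Big|\le\frac{C}{\sqrt n}. \tag{10}
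$$

*If $s\ge2$ and $\zeta=0$, then also $|Wr(x(t))+\alpha|\le C/\sqrt n$ at every $t\ge1$.*

Ingrosso and Abbott diagnose dynamic balance by splitting the time-averaged input into two parts. One comes from the block means and the tonic drive, and the other from the remaining weights. Both must be of order one, and $W$ must remain nonsingular. In the absence of disturbances, (8) and (10) establish these properties.

The next result shows that Theorem 1 applies to every task.

**Theorem 2.** *For every task and every $\varepsilon\in(0,1]$, there is a finite admissible $R$, independent of $n$. If $f$ and $o$ are polynomials, one can take*

$$
R=C\exp\!\big(C\sqrt{\log(2/\varepsilon)}\big).
$$

Every task can therefore be learned to any accuracy by a large enough network. The amplitude $\sigma$ stays fixed as the accuracy improves.

For polynomial tasks, (7) holds for large $n$ with $\varepsilon=n^{-\beta}$ whenever $\beta<s/(2s+2D)$. With logistic units, $s$ is arbitrary. Taking $\eta=\eta_0=0$, **the error in (9) is then $O(N^{-\beta})$ for every $\beta<1/2$, uniformly in time.**

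Equation (9) bounds the error in the vector field. As for any approximation of a flow, an oscillator may drift in phase, and chaotic trajectories will separate.

#### Perturbations in trained networks

The following corollary makes the absence of fine-tuning precise.

**Corollary 3.** *After training, multiply each of the four blocks of $J$ by a factor in $[1-\vartheta,1+\vartheta]$ and shift $\alpha$ by at most $\vartheta$. Also add to every synapse an independent zero-mean error bounded by $\vartheta/\sqrt n$. With probability at least $1-e^{-n}$ over these errors, statements (ii) and (iii) apply with $\eta=CR\vartheta$. The time-averaged rates obey the balance equation for the modified $W$ and $\alpha$, up to $C/\sqrt n$.*

A relative mistuning $\vartheta=\varepsilon/R^2$ thus costs only a constant factor in accuracy. For fixed $\varepsilon$, this tolerance is independent of $N$, although the mistuning changes the excitatory and inhibitory currents by amounts of order $\sqrt N$.

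#### Spiking networks

Let neuron $j$ fire with Poisson intensity $\nu\phi(x_j)$, where $\nu\ge1$. Replace the term $J\phi(x)$ in (1) by jumps of $J_{ij}/\nu$ in $x_i$ at each spike of $j$, and set $\zeta=\xi=0$.

**Corollary 4.** *With the same trained weights, statement (ii) holds for the spiking network on $[0,T]$ with $\eta=CR^2/\sqrt\nu$. The probability of failure over the spikes is at most $C(1+T)e^{-c\sqrt n}$. The constants do not depend on $\nu$ or $T$.*

Any fixed accuracy is therefore reached at a firing rate independent of $N$, and is maintained for a time exponentially long in $\sqrt N$.

## Discussion

Three mechanisms make the guarantee possible. Centering the presynaptic rates decouples learning from the balancing loop. A fixed task needs weight changes of order only $1/N$, up to logarithms, which cannot reverse a synapse of order $1/\sqrt N$. Finally, the learned currents leave few units unsaturated, and the random coupling between any two small sets of units is weak.

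### Relation to other work

The closest methods are those of [2–4]. Conserving summed weights is the idea behind the regularizer of Kim and Chow [3]. Weak learned connections on a strong background appear in [4]. The advance here is a proof of termination, sign preservation, accuracy, balance and robustness for the freely running network.

The cost also scales better with $N$. A full sweep of the coordinate descent in [2] takes order $N^3$ operations and uses $2N^2$ stored numbers. Because $\Gamma\psi=J\psi-U\Lambda\psi$, rule (5) needs only $O(N)$ storage beyond the weights. For a fixed task and accuracy, *all* of training takes $O(N^2)$ operations.

Suppression of chaos by heterogeneous input is known from mean-field theory [5, 9]. The heuristic criterion $g^2\langle\phi'^2\rangle<1$ suggests that $\sigma$ must be of order $g^2$. Our sufficient condition matches this scale up to logarithms.

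Linear encoding and decoding of a vector field follow the neural engineering framework [10]. Universal approximation is known for unconstrained and low-rank networks [11, 12]. Local rules for learning dynamics have also been derived from adaptive control [13, 14]. These results do not control disorder and mean coupling of order $1/\sqrt N$ under Dale's law.

Several of our tools are classical. The second update in (5) is a form of novelty filter [15], and the update count uses perceptron and least-mean-squares potential arguments [16, 17]. We also use random-feature sampling [18] and a union bound familiar from compressed sensing [19].

### Conclusions

Dynamic balance and Dale's law do not limit which tasks of the form (3) a large network can learn. The guarantee does have restrictions. It assumes dense connectivity and saturating units, so it does not cover the rectified linear and integrate-and-fire networks simulated in [2]. Training uses clamped currents and samples of the vector field throughout $\mathcal K$, at a cost exponential in $d$. Testing must start near a target state. The constants are not optimized, and we make no claim about networks of a few hundred units. No simulations are reported.

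## Methods

### A. The target states

Let $S$ be a random variable with density $\phi'$, so that $\phi(x)=\Pr(S\le x)$. It has exponential tails. Let $\varrho$ be the density of one coordinate of $\theta$, and let $\mathcal F$ be its distribution function. The density $\varrho$ is even and positive, with bounded derivatives of all orders. By isotropy,

$$
\Phi_X(q,m):=\mathbb E\,\phi(\sigma_X\theta\cdot q+m)=\mathbb E\,\mathcal F\Big(\frac{m-S}{\sigma_X|q|}\Big).
$$

This function is smooth and increases from $0$ to $1$ in $m$, with positive derivative. Equation (4) therefore defines a unique smooth function $m(q)$.

Let $t_X=\mathcal F^{-1}(r_X^*)$. On $\mathcal K$ we have $1/2\le|q|\le5/2$. As $\sigma\to\infty$, uniformly for $q\in\mathcal K$ and $|\mu|\le1$,

$$
\frac{m_X(q)}{\sigma_X|q|}\to t_X,\qquad \sigma_X|q|\,\partial_m\Phi_X\big(q,m_X(q)+\mu_X\big)\to\varrho(t_X). \tag{11}
$$

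Set $\Sigma_0=\mathrm{diag}(\varrho(t_E)/\gamma,\varrho(t_I))$, and fix $\gamma\ge1$ so that $W\Sigma_0$ has negative trace. Its determinant is positive, so it is a stable matrix. Hence there is a positive definite $L$ with $LW\Sigma_0+(W\Sigma_0)^\top L=-|W|I$. By continuity,

$$
LW\Sigma+(W\Sigma)^\top L\preceq-\frac{|W|}{5\sigma}I\qquad\text{whenever}\quad\big|\sigma|q|\Sigma-\Sigma_0\big|\le c_0. \tag{12}
$$

For $\sigma\ge C_0$, the diagonal matrix of slopes $\partial_m\Phi_X$ in (11) meets this condition with $c_0/2$ in place of $c_0$.

Define $\ell=c_\phi\log\sigma$, $p=C_0\log\sigma/\sigma$ and $\delta_n=\sqrt{\log n/n}$. We take $\sigma$ large enough that $\ell\ge1$ and $1/\sigma\le p\le1/2$. Condition (7) gives

$$
\delta_n\le\varepsilon'/\log^2n,\qquad R/\sqrt n\le\varepsilon'. \tag{13}
$$

**Lemma 5.** *With probability at least $1-C/n$, the following hold for all $q\in\mathcal K$ and $|\mu|\le1$.*

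*(a) $\max_i|\theta_i|\le C\log^2n$ and $N^{-1}\sum_i(1+|\theta_i|)^{2s}\le C$.*

*(b) $|r(x^*(q)+P\mu)-\Phi(q,m(q)+\mu)|\le C\delta_n$. If $s\ge2$, the population means of $\phi'$ approximate $\partial_m\Phi$ to the same accuracy.*

*(c) At most $pN/2$ units have $|x_i^*(q)|\le3\ell$.*

*(d) A matrix $A^*$, independent of $q$, satisfies $N|A^*|_F^2\le2R^2$ and $|H(q)-A^*\psi(q)|\le\varepsilon/4$.*

*Proof.* Part (a) follows from the tail of $\pi$ and Chebyshev's inequality.

Let $\chi$ be a fixed bounded Lipschitz function. By (a), the population means of $\chi(x^*(q)+P\mu)$ are $C$-Lipschitz in $(q,\mu)$, as are their expectations. Hoeffding's inequality on a $1/n$-net therefore bounds their deviations uniformly by $C\delta_n$. The same holds with weights $a(\theta_i)/R$.

Taking $\chi=\phi$ or $\phi'$ proves (b). For (c), take $0\le\chi\le1$, equal to one on $[-3\ell,3\ell]$ and zero outside $[-4\ell,4\ell]$. Its expectation is at most $16\ell\sup\varrho/\sigma\le p/4$.

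For (d), let column $j$ of $A^*$ be $a(\theta_j)/n$ for excitatory $j$, and zero otherwise. Since $\mathbb E\,a=0$, the vector $A^*\psi$ is within $CR\delta_n$ of the expectation in (6). By (13), this difference is at most $\varepsilon/8$. ∎

We condition on this event from now on. In particular, $x^*$ and $\psi$ are $C$-Lipschitz in the norm $\|\cdot\|$.

### B. Learning algorithm

*Random weights.* By (2) and the independence of the rows, fixed vectors with $|u|,|w|\le1$ satisfy

$$
\Pr(|u^\top Gw|>t)\le2e^{-Nt^2/2g^2}. \tag{14}
$$

The unit sphere of $\mathbb R^j$ has a $1/4$-net of size at most $9^j$. The norm of a matrix is at most twice the maximum of its bilinear form on two such nets. Thus $|G|\le C_0g$, except with probability $e^{-N}$.

Cover $\mathcal K$ by $Ch^{-D}$ balls of radius $h=c(\varepsilon')^{1/s}$ centered in $\mathcal K$. On each ball, expand $\psi$ to degree $s-1$. Lemma 5(a) bounds the remainder by $Ch^s$ in $\|\cdot\|$. Let $\Pi$ be the orthogonal projector onto the span of all the Taylor coefficients. It is independent of $G$, and

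$$
\operatorname{rank}\Pi\le k:=C(\varepsilon')^{-D/s},\qquad C_0g\,\sup_q\|(I-\Pi)\psi(q)\|\le\varepsilon'/4. \tag{15}
$$

Except with probability $C/n$, every row satisfies

$$
N|G_i\Pi|^2\le Ck\log n,\qquad \sup_q|G_i(I-\Pi)\psi(q)|\le C\varepsilon'\sqrt{\log n}. \tag{16}
$$

For the first bound, apply (14) to an orthonormal basis of the range of $\Pi$. For the second, apply it on an $n^{-2}$-net of $\mathcal K$. Moving off the net costs at most $Cn^{-3/2}\le\varepsilon'$.

*Number of updates.* Consider an update $Z^+=Z+e\psi^\top/N$, where $e$ is the target minus $Z\psi$. Let $\rho$ be the corresponding error of a fixed matrix $Z^*$. Since $(Z-Z^*)\psi=\rho-e$ and $\|\psi\|\le1$,

$$
N|Z^+-Z^*|_F^2\le N|Z-Z^*|_F^2-|e|^2+2|e||\rho|. \tag{17}
$$

If $|\rho|\le|e|/4$, this potential falls by at least $|e|^2/2$.

For $A$, compare with $A^*$. Summing over its updates gives $\sum|e|^2\le4R^2$. Each update has $|e|>\varepsilon$, so there are at most $4R^2/\varepsilon^2$ of them, and

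$$
\sum|e|\le4R^2/\varepsilon,\qquad \sqrt N|A|_F\le3R. \tag{18}
$$

For $\Gamma$, the target is zero and we compare with $G(I-\Pi)$. The initial potential is at most $Nk|G|^2$. By (15), each update lowers it by at least $N\varepsilon'^2/2$. The number of updates is therefore at most

$$
M:=Ck/\varepsilon'^2\le C(R/\varepsilon)^{2+D/s}\le Cn/\log^6n. \tag{19}
$$

*Signs and row sums.* Apply (17) to row $i$ of $\Gamma$, using $2|e||\rho|\le|e|^2/2+2|\rho|^2$. With (16), this gives

$$
\sum e_i^2\le2N|G_i\Pi|^2+4\sum\rho_i^2\le Ck\log n,
$$

where the sums run over updates. Since $|\psi_j|\le1$, the Cauchy–Schwarz inequality yields

$$
|\Gamma_{ij}-G_{ij}|\le\frac{\sqrt{CMk\log n}}{N}\le\frac{Ck\sqrt{\log n}}{\varepsilon'N}.
$$

By (18) and Lemma 5(a), $|(U\Lambda)_{ij}|\le CR^2\log^2n/(\varepsilon N)$. These two bounds and (7) prove the inequalities in (8).

Because $\psi^\top P=0$, the updates preserve $\Gamma P=0$ and $AP=0$. Hence $JP=J^0P$, which completes the proof of Theorem 1(i).

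*The final weights.* At every stage $\Gamma=GQ$, where $Q$ is a product of at most $M$ factors $I-\psi(q)\psi(q)^\top/N$. Each factor has norm at most one, so

$$
|\Gamma|\le C_0g,\qquad |J-\bar J|\le CR.
$$

The last epoch triggers no update. Its covering property, together with (18), $\Gamma P=0$ and $AP=0$, gives for every $q\in\mathcal K$

$$
|A\phi(x^*(q))-H(q)|\le C\varepsilon,\qquad \|\Gamma\phi(x^*(q))\|\le C\varepsilon'. \tag{20}
$$

Stability requires one more property. For a set $B$ of units, let $1_B$ denote the coordinate projector.

**Lemma 6.** *Except with probability $C/n$, every possible trained $\Gamma$ satisfies*

$$
|1_B\Gamma1_{B'}|\le C_0g\sqrt{p\log(e/p)}
$$

*for all sets $B,B'$ of at most $pN$ units.*

*Proof.* The product $Q$ depends on $G$, so we bound all possible products at once. First restrict the presented states to an $n^{-2}$-net of $\mathcal K$. By (19), this leaves at most $e^{CM\log n}\le e^{pN}$ products. Each is independent of $G$ and has norm at most one.

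It suffices to consider sets of size $\lfloor pN\rfloor$. There are at most $(9e/p)^{2pN}$ choices of two such sets and of net vectors $u,w$ supported on them. Apply (14) to $u$ and $Qw$, with $t=C_0g\sqrt{p\log(e/p)}$. The total failure probability is at most $e^{-pN}$.

Moving the presented states off the net changes $Q$ by at most $CM/n^2$ in norm. For large $n$, this is absorbed in the constant. ∎

### C. Testing

We prove Theorem 1(ii) and (iii). The argument is deterministic on the events above.

*Decomposition.* Along a solution of (1), define $q$, $b$ and $y$ by

$$
\begin{aligned}
\dot q&=-q+\Lambda\phi(x)+(v,0), & q(0)&=(z^0,1),\\
\dot b&=-b+\sqrt n\,\big(Wr(x)+\alpha+\zeta\big), & b(0)&=m(q(0)),\\
\dot y&=-y+\Gamma\phi(x)+\xi, & y(0)&=x(0)-x^*(q(0)).
\end{aligned} \tag{21}
$$

Then $x=Uq+Pb+y$. With $\mu=b-m(q)$, this becomes $x=x^*(q)+P\mu+y$. We work up to the first time at which one of the following inequalities fails:

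$$
|z|<1,\qquad |q_0-1|<\tfrac12,\qquad |\mu|<1,\qquad \|y\|<\sqrt{p/2}. \tag{22}
$$

Here $z$ is defined by $q=q_0(z,1)$. We will show that there is no such time.

We measure $y$ by its largest entries, using the norm

$$
\|y\|_*=\max_{\#B\le pN}\|1_By\|.
$$

It satisfies $\|y\|_*\le\|y\|\le\sqrt{2/p}\,\|y\|_*$. Let $Y=\|y\|_*+\sqrt p\,|\mu|$.

*The random feedback.* Let $B$ consist of the units with $|x_i^*(q)|\le3\ell$ or $|y_i|>1$. By Lemma 5(c) and (22), it has at most $pN$ elements. For $i\notin B$, the numbers $x_i^*$, $x_i^*+(P\mu)_i$ and $x_i$ all lie on the same side of $[-\ell,\ell]$. There $\phi'\le c_\phi/\sigma\le c_\phi p$.

The difference $\Delta=\phi(x)-\phi(x^*(q))$ therefore satisfies

$$
\|1_B\Delta\|\le c_\phi Y,\qquad \|1_{B^c}\Delta\|\le c_\phi p\,(\|y\|+|\mu|)\le C_0\sqrt p\,Y.
$$

Apply Lemma 6 to the first part and $|\Gamma|\le C_0g$ to the second. This gives $\|\Gamma\Delta\|_*\le\lambda Y$, with $\lambda=C_0g\sqrt{p\log(e/p)}$. By (20) and (21),

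$$
\|y(t)\|_*\le\eta_0e^{-t}+\int_0^te^{-(t-t')}\big[C\varepsilon'+\eta+\lambda Y(t')\big]\,dt'. \tag{23}
$$

*The balancing feedback.* The same split, with the Cauchy–Schwarz inequality on $B$, gives

$$
|r(x)-r(x^*(q)+P\mu)|\le C_0\big(\sqrt p\,\|y\|_*+p\|y\|\big)\le C_0\sqrt p\,\|y\|_*.
$$

By Lemma 5(b) and the mean value theorem,

$$
r(x)-r^*=\Sigma(t)\mu+w,\qquad |w|\le C_0\sqrt p\,\|y\|_*+C\delta_n,
$$

where $\Sigma(t)$ is diagonal and satisfies (12). Thus

$$
\dot\mu=\sqrt n\,W\Sigma\mu+\sqrt n\,(Ww+\zeta)-b-\tfrac{d}{dt}m(q).
$$

The last two terms are bounded by $CR$, by (18) and (22).

Differentiate $\mu^\top L\mu$ and use (12), (13) and $\mu(0)=0$. With $\omega=c_0\sqrt n\,|W|/\sigma$, the result is

$$
|\mu(t)|\le\int_0^t\omega e^{-\omega(t-t')}\big[C_0\sigma\sqrt p\,\|y(t')\|_*+C(\varepsilon'+\eta)\big]\,dt'. \tag{24}
$$

The factor $\sqrt n$ appears in both the forcing and the restoring rate, so it drops out of the gain.

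*Closing the loop.* Let $E(t)=\mathcal E(t)/R=\varepsilon'+\eta+\eta_0e^{-t/2}$. For any $\omega'\ge1$,

$$
\int_0^t\omega'e^{-\omega'(t-t')}E(t')\,dt'\le2E(t).
$$

We have $\omega\ge1$ for large $n$. On a finite interval $[0,t_1]$ where (22) holds, let $a_1=\sup\|y\|_*/E$ and $a_2=\sup\sqrt p\,|\mu|/E$. Equations (23) and (24) give

$$
a_1\le C+2\lambda(a_1+a_2),\qquad a_2\le C+C_0\sigma p\,a_1.
$$

The combined gain satisfies

$$
2\lambda(1+C_0\sigma p)\le C_0\,\frac{g\log^2\sigma}{\sqrt\sigma}\le\frac12,
$$

provided that the constant in the condition on $\sigma$ is large enough. Hence $a_1,a_2\le C$, and $\|y\|+|\mu|\le CE(t)$. By (18) and (20),

$$
|A\phi(x)-H(q)|\le C\varepsilon+3R\|\Delta\|\le C\mathcal E(t). \tag{25}
$$

*The task variables.* Write $\Lambda\phi(x)-F(q)=(e',e_0)$. The first line of (21) becomes

$$
\dot q_0=1-q_0+e_0,\qquad q_0\dot z=f(z)+v+e'-ze_0.
$$

By (25), $|q_0-1|\le C\mathcal E(t)$, and (9) follows on the interval considered.

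If $\mathcal E(0)\le c$, the last three inequalities in (22) hold with a uniform margin. The trapping condition and (9) give $z\cdot\dot z<0$ near the unit sphere, so the first cannot fail either. Thus (22) holds for all time, which proves (ii).

*Balance.* The quantities $|q|$, $|b|$ and $\|y\|$ are bounded, so $\|x\|\le C$. By (25), $|\Lambda\phi(x)|\le C$, and hence $\|(\Gamma+U\Lambda)\phi(x)\|\le C$. Integrating the second line of (21) over $[t,t+1]$ gives the rest of (10).

Now let $s\ge2$ and $\zeta=0$, and set $\tilde h=\sqrt n\,(Wr(x)+\alpha)$. Equation (1) gives $\|\dot x-P\tilde h\|\le C$, so

$$
\frac{d\tilde h}{dt}=\sqrt n\,W\hat\Sigma\,\tilde h+O(\sqrt n).
$$

Here $\hat\Sigma$ is the diagonal matrix of population means of $\phi'(x)$. By Lemma 5(b), it is within $C(\mathcal E+\delta_n)$ of the slopes in (11). It therefore satisfies (12) for small $c$ and large $n$. The same Lyapunov function gives $|\tilde h(t)|\le C+C\sqrt n\,e^{-\omega t}$, which is bounded for $t\ge1$. ∎

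### D. Representation of tasks

We prove Theorem 2. Write $\theta=(u,u_0)$, with $u\in\mathbb R^d$. Then

$$
\phi(\sigma_E\theta\cdot q+m_E)=\Pr\nolimits_S(V\le u_0),\qquad V=-u\cdot z+\frac{S-m_E(q)}{\sigma_Eq_0}.
$$

The variable $V$ has exponential tails, uniformly for $|u|\le1$ and $q\in\mathcal K$.

Consider a monomial $z^{\mathbf j}$ of degree $l\ge1$. The Gram matrix of monomials on the unit ball is invertible. Hence there is a polynomial $\chi$ such that

$$
\int_{|u|\le1}\chi(u)\,u^{\mathbf j'}du=\delta_{\mathbf j\mathbf j'}\qquad\text{for all }|\mathbf j'|\le l.
$$

For $K\ge1$, define $a$ by

$$
a(\theta)\pi(\theta)=(-1)^{l+1}\frac{\mathbf j!}{l!}\,\chi(u)\,l\,u_0^{\,l-1}\quad\text{on } |u|\le1,\ |u_0|\le K,
$$

and set $a=0$ elsewhere. Since $\int\chi=0$, we have $\mathbb E\,a=0$. The tail bound on $V$ gives

$$
\int_{-K}^Kl\,u_0^{\,l-1}\Pr(V\le u_0)\,du_0=K^l-\mathbb E\,V^l+O(e^{-cK}).
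$$

The expectation $\mathbb E\,V^l$ is a polynomial in $u$ whose part of degree $l$ is $(-u\cdot z)^l$. Integration against $\chi$ removes every term of lower degree, and with them all dependence on $m_E$ and $q_0$. Therefore

$$
\mathbb E\big[a(\theta)\,\phi(\sigma_E\theta\cdot q+m_E)\big]=z^{\mathbf j}+O(e^{-cK}).
$$

For the constant function, let $a\pi$ be the uniform probability density on $\{|u|\le1\}\times[K,K+1]$ minus that on $\{|u|\le1\}\times[-K-1,-K]$. Then $\mathbb E\,a=0$, and the expectation above is $1+O(e^{-cK})$.

In both cases, the form of $\pi$ gives $|a|\le Ce^{2\sqrt K}$. Summing over monomials and taking $K=C\log(2/\varepsilon)$ proves the polynomial case. In general, $H$ is a continuous function of $z$ alone. The Weierstrass theorem provides a polynomial within $\varepsilon/16$ of it, and we represent that polynomial to accuracy $\varepsilon/16$. ∎

### E. Perturbations and spikes

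*Proof of Corollary 3.* Rescaling the blocks of $\bar J$ and shifting $\alpha$ give new parameters $W'$ and $\alpha'$. This amounts to a disturbance $\zeta=(W'-W)r+\alpha'-\alpha$, with $|\zeta|\le C\vartheta$. Rescaling the blocks of $J-\bar J$ contributes at most $CR\vartheta$ to $\|\xi\|$. By the net argument following (14), the independent errors form a matrix of norm at most $C\vartheta$, except with probability $e^{-n}$. Theorem 1 now applies, and $Wr+\alpha+\zeta=W'r+\alpha'$ in (10). ∎

*Proof of Corollary 4.* Let $\mathcal M_j$ be the spike count of neuron $j$ divided by $\nu$, minus $\int_0^t\phi(x_j)\,dt'$. This is a martingale. Define two processes, both starting at zero, by

$$
dZ=-Z\,dt+d\mathcal M,\qquad du=-\sqrt n\,u\,dt+n^{-1/2}WP^\top d\mathcal M.
$$

The process $\tilde x=x-Pu-(J-\bar J)Z$ has no jumps. Substitution shows that it solves (1) with

$$
\zeta=W\big(r(x)-r(\tilde x)\big)+(1-n^{-1/2})u,\qquad \xi=(J-\bar J)\big(\phi(x)-\phi(\tilde x)\big).
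$$

Suppose that $|u|,\|Z\|\le C/\sqrt\nu$ on $[0,T]$. Then $\|x-\tilde x\|\le CR/\sqrt\nu$, and both disturbances are at most $\eta=CR^2/\sqrt\nu$. Theorem 1 applies to $\tilde x$. Replacing $\tilde x$ by $x$ changes (9) by at most $C\eta$. It remains to prove the supposed bounds.

We use two facts. First, a martingale starting at zero, with jumps at most $b_0$ and predictable variation at most $v_0$, exceeds $h$ in absolute value with probability at most $2\exp[-h^2/(2v_0+2b_0h)]$ [20]. Second, if a path $\mathcal N$ oscillates by at most $h$ on each consecutive window of length $1/\omega'$, integration by parts gives

$$
\Big|\int_0^te^{-\omega'(t-t')}d\mathcal N(t')\Big|\le3h.
$$

The martingale driving $u$ has jumps at most $C/(\nu\sqrt n)$. Its predictable variation over a window of length $n^{-1/2}$ is also at most $C/(\nu\sqrt n)$. With $h=\nu^{-1/2}$, the oscillation bound fails with probability at most $2e^{-c\sqrt n}$ per window.

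For $Z$, Itô's formula gives

$$
d\|Z\|^2=\Big(-2\|Z\|^2+\frac1{\nu N}\sum_j\phi(x_j)\Big)dt+d\mathcal N,
$$

where $\mathcal N$ is a martingale with jumps $(2Z_j/\nu+\nu^{-2})/N$. Stop it when $\|Z\|^2$ first reaches or exceeds $1/\nu$. Until then, its jumps are at most $C\nu^{-3/2}N^{-1/2}$, and its predictable variation grows at a rate of at most $10/(\nu^2N)$.

With $h=1/(8\nu)$, the oscillation bound fails with probability at most $2e^{-c\sqrt n}$ per window of length $1/2$. If it never fails, then $\|Z\|^2\le1/(2\nu)+3/(8\nu)<1/\nu$, so the process is not stopped before $T$. A union bound over both sets of windows completes the proof. ∎
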